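# Duality for all Hasse invariants of $p$-divisible groups with a Pappas–Rapoport filtration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bijakowski proved that the partial and primitive Hasse invariants of a $p$-divisible group with a Pappas–Rapoport filtration are compatible with Cartier duality, provided that the signature is constant and the base is smooth or semiperfect. We remove both hypotheses. We define primitive invariants for every signature, and prove duality both for them and for two-term complexes of which they are the determinants. We then show that every functorial section of a Hodge line bundle is a scalar times a monomial in the primitive invariants. Hence all such sections, including the $\mu$-ordinary invariants of Bijakowski and Hernandez, are compatible with duality.

## 1. Introduction

### 1.1. Setting

Let $K/\mathbb Q_p$ be a finite extension with ring of integers $O$, uniformizer $\pi$, ramification index $e\ge1$ and residue field $\mathbb F_q$, where $q=p^f$. Write $p=u\pi^e$. Fix a perfect field $k\supset\mathbb F_q$.

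Let $G$ be a $p$-divisible group of height $efh$ with an $O$-action over a $k$-scheme $S$. Let $E$ be its contravariant Dieudonné crystal evaluated on $S$, with Hodge filtration $\omega\subset E$. Write $E=\bigoplus_{i\in\mathbb Z/f}E_i$ and $\omega=\bigoplus\omega_i$, where $x\in\mathbb F_q\subset O/p$ acts on $E_i$ by $x^{p^i}$.

A *Pappas–Rapoport filtration* consists of subbundles (local direct summands)
$$0=\omega_i^0\subset\omega_i^1\subset\dots\subset\omega_i^e=\omega_i,\qquad \pi\omega_i^j\subset\omega_i^{j-1}.$$
We call $G$ with such a filtration a *PR group*. For $a=(i,j)$ in $I=\mathbb Z/f\times\{1,\dots,e\}$ put
$$C_a=\omega_i^j/\omega_i^{j-1},\qquad d_a=\operatorname{rk}C_a,\qquad L_a=\det C_a .$$
The *signature* is the family of integers $d=(d_a)$. It is *constant* if $d_a$ is independent of $a$. The Cartier dual $G^D$ is canonically a PR group of signature $(h-d_a)$; see [B1], [BH2, Prop. 2.8], or §3 below.

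### 1.2. Previous results

* Fargues [Fa] proved duality for the classical Hasse invariant.
* For constant signature, Bijakowski [B1] proved duality for the primitive invariants $m_i^{[j]}$, $hasse_i$ and the partial invariants $ha_i^{[j]}$, which go back to Reduzzi and Xiao [RX]. When $e\geq 2$, his result for $hasse_i$ and $ha_i^{[j]}$ assumes that $S$ is smooth or locally semiperfect.
* For $e=1$ and any signature, Hernandez [He] proved duality for the $\mu$-ordinary invariant. Bijakowski [B2] proved it for refined invariants, which require auxiliary filtrations.
* For any $e$, Bijakowski and Hernandez [BH1] constructed invariants $\mathrm{Ha}_a\in H^0(S,L_a^{q-1})$, assuming $d_{i,1}\ge\dots\ge d_{i,e}$. These commute with base change and are invertible on $\mu$-ordinary groups. Duality reverses the inequalities, so it leaves this class of signatures unless $d_{i,j}$ is independent of $j$.
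* Shen and Zheng [SZ] constructed zips on smooth PEL splitting models and obtained Hasse invariants from them. They ask for a comparison with those of [BH1].

I know of no earlier duality theorem for Hasse invariants with ramified action and general signature.

### 1.3. New results

Order $I$ cyclically: the predecessor $a-1$ of $a=(i,j)$ is $(i,j-1)$ if $j\ge2$, and $(i-1,e)$ if $j=1$. Put $p_a=1$ in the first case and $p_a=p$ in the second. Set
$$q_{a,t}=p_ap_{a-1}\cdots p_{a-t+1},\qquad\text{so that } q_{a,0}=1,\quad q_{a,ef}=q .$$
Let $I^\circ=\{a:0<d_a<h\}$. For $a\in I^\circ$, let $\ell(a)\ge1$ be minimal with $d_{a-\ell(a)}=d_a$, and put $a^\flat=a-\ell(a)$. With $(\varepsilon_a)$ the standard basis of $\mathbb Z^{I^\circ}$, define
$$w_a=q_{a,\ell(a)}\,\varepsilon_{a^\flat}-\varepsilon_a,\qquad L^\lambda=\bigotimes_{a\in I^\circ}L_a^{\lambda_a}\quad(\lambda\in\mathbb Z^{I^\circ}).$$
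The set $I^\circ$ and the weights $w_a$ are the same for $d$ and for $h-d$.

**Theorem A.** *Let $G$ be a PR group of any signature over any $k$-scheme $S$, and let $a\in I^\circ$. There are a section $\mathfrak h_a(G)$ of $L^{w_a}(G)$ and a map $H_a(G)$ between vector bundles of equal rank, both compatible with isomorphisms and base change, with the following properties.*

1. *Locally, $\det H_a(G)$ is a unit times $\mathfrak h_a(G)$. For constant signature, $H_a$ is the primitive Hasse map of [B1], and $\mathfrak h_{(i,j)}$ equals $m_i^{[j]}$ for $j\ge2$ and $hasse_i$ for $j=1$.*
2. *There is a canonical isomorphism $L^{w_a}(G)\simeq L^{w_a}(G^D)$ under which $\mathfrak h_a(G)=\mathfrak h_a(G^D)$.*
3. *The two-term complexes given by $H_a(G)$ and by the transpose of $H_a(G^D)$ are canonically quasi-isomorphic. In particular, the cokernels of $H_a(G)$ and $H_a(G^D)$ have the same $r$-th Fitting ideal for every $r$.*

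Part (2) contains the main theorem of [B1]. Part (3) identifies all the higher degeneracy loci for $G$ and $G^D$ as closed subschemes.

Next we show that there are no other invariants. Let $\delta=\det(E_0[\pi])$. Every tensor product of powers of the $L_a(G)$ and $L_a(G^D)$, $a\in I$, is functorially isomorphic to some $L^\lambda\otimes\delta^\nu$ with $0\le\nu<q-1$ (see §4).

Fix $h$ and $d$. A *Hasse invariant of weight $(\lambda,\nu)$* is a rule assigning to each PR group of signature $d$ over a $k$-scheme a section of $L^\lambda\otimes\delta^\nu$, compatibly with isomorphisms and base change. We do not assume that it depends only on a finite truncation of $G$.

**Theorem B.** *A nonzero Hasse invariant of weight $(\lambda,\nu)$ exists if and only if $\nu=0$ and $\lambda=\sum m_aw_a$ with integers $m_a\ge0$. It then equals $c\prod\mathfrak h_a^{m_a}$ with $c\in k^\times$. The Hasse invariants form the polynomial ring $k[\mathfrak h_a:a\in I^\circ]$.*

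**Corollary C.** *For every Hasse invariant $s\neq0$ of signature $d$, there is a Hasse invariant $s^D$ of signature $h-d$ and of the same weight such that $s(G)=s^D(G^D)$ for all $G$, under the isomorphism induced by Theorem A(2). In particular this applies to the invariants of [BH1], which for $a\in I^\circ$ factor as*
$$\mathrm{Ha}_a=c_a\prod_{0\le t<ef,\ d_{a-t}=d_a}\mathfrak h_{a-t}^{\,q_{a,t}},$$
*with $c_a\in k^\times$ independent of $G$ and $S$.*

The product extends $\mathrm{Ha}_a$ to unordered signatures. Theorem B also applies to any section of $L^\lambda$ built functorially from the zip of §3. For groups without polarization, this gives a comparison of the kind asked for in [SZ]. Theorem B does not concern sections defined only on strata or on flag spaces.

Arbitrary bases are handled by the following result.

**Theorem D.** *Every PR group over a $k$-algebra becomes, after a faithfully flat base change, the pullback of a PR group over a perfect $k$-algebra.*

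In §7 we give counterexamples to two natural strengthenings of Theorem A.

**Borrowed ideas.** The bundles $N_a$ come from [PR], and the maps $V_a,F_a$ from [RX] and [SZ]. The maps on exterior powers in §4 are those of [BH1] (see also [B2, §1.2]). Splitting an invariant at repeated values of the signature appears, for $e=1$, in [BR, Appendix A]. Exchanging the roles of two subbundles is the idea of [B1]. Section 6 adapts the open-orbit argument of [KW] and Katz's Hodge–Newton argument [Ka].

## 2. Reduction to perfect rings

### 2.1. Standard facts

We use the following results.

**(D1)** [BBM, §§3.3, 4.3, 5.3] There are $O$-linear maps $F:E^{(p)}\to E$ and $V:E\to E^{(p)}$ with $\ker F=\operatorname{im}V=\omega^{(p)}$ and $\ker V=\operatorname{im}F$. They exchange $E_{i-1}^{(p)}$ and $E_i$. For $G^D$ the corresponding data are $E'=E^\vee$, $\omega'=\omega^\perp$, $F'=V^\vee$ and $V'=F^\vee$.

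**(D2)** (Grothendieck–Messing [Me, V.1.6]) Let $J\subset R$ be an ideal with $J^2=0$, with its trivial divided powers. Then $p$-divisible groups over $R$ are equivalent to pairs consisting of a $p$-divisible group over $R/J$ and a lift of its Hodge filtration to a subbundle of its crystal evaluated on $R$.

**(D3)** (Gabber; see [La, Thm. D]) Over a perfect ring $R$, the Dieudonné functor is an anti-equivalence between $p$-divisible groups and finite projective $W(R)$-modules $M$ with semilinear operators satisfying $FV=VF=p$. It commutes with perfect base change. One has $E=M/pM$ and $\omega=VM/pM$.

The module $E_i$ is locally free of rank $h$ over $\mathcal O_S[\pi]/(\pi^e)$. Indeed, this holds on geometric fibres by (D3). So $E_i$ is locally generated by $h$ elements, and comparing $\mathcal O_S$-ranks shows that they form a basis. The same argument applies to the value of the crystal in (D2).

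Thus $\pi^{e-j}:E_i\to E_i[\pi^j]$ is a surjection of vector bundles. The preimage of a subbundle $Z\subset E_i[\pi^j]$ is therefore a subbundle of rank $\operatorname{rk}Z+(e-j)h$, and its formation commutes with base change.

For $a=(i,j)$ we have $\omega_i^{j-1}\subset E_i[\pi^{e-1}]$. Hence
$$N_a=\pi^{-1}\omega_i^{j-1}/\omega_i^{j-1}$$
is a vector bundle of rank $h$, and $C_a\subset N_a$ is a subbundle.

### 2.2. Lifting

**Lemma 2.1.** *Let $J$ be an ideal in a $k$-algebra $R$. Every PR group $G$ over $R/J$ lifts to $R$ if (i) $J$ is nilpotent, or (ii) $x^p=0$ for all $x\in J$.*

*Proof.* (i) This is the usual smoothness argument for splitting models. We may assume $J^2=0$. Let $\tilde E$ be the value of the crystal on $R$. Suppose the filtration has been lifted up to $\tilde\omega_i^{j-1}$. The projective module $\pi^{-1}\tilde\omega_i^{j-1}/\tilde\omega_i^{j-1}$ lifts $N_a$. Lift $C_a$ to a direct summand of it, and let $\tilde\omega_i^j\subset\tilde E_i$ be the preimage. In the end $\bigoplus\tilde\omega_i^e$ is an $O$-stable lift of $\omega$ with a Pappas–Rapoport filtration, and (D2) applies.

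(ii) The Frobenius of $R$ factors through a map $\psi:R/J\to R$. The group $Y=\psi^*G$ is a $p$-divisible group with $O$-action over $R$ which lifts $G^{(p)}$. The Verschiebung $G^{(p)}\to G$ is an $O$-linear isogeny. Its kernel $Z$ is a finite locally free $O$-stable subgroup of $Y[p]_{R/J}$.

Write $R/J=\varinjlim R/J_\alpha$, over the finitely generated ideals $J_\alpha\subset J$. The ring $O$ acts on $Y[p]$ through the finite ring $O/p$. So, by finite presentation, $Z$ comes from a finite locally free $O$-stable subgroup $Z_\alpha\subset Y[p]_{R/J_\alpha}$ for some $\alpha$. Then $G_\alpha=Y_{R/J_\alpha}/Z_\alpha$ lifts $G$ with its $O$-action.

After enlarging $\alpha$, the filtration also comes from a Pappas–Rapoport filtration of $\omega_{G_\alpha}$, again by finite presentation. The ideal $J_\alpha$ is nilpotent, so (i) applies. ∎

*Proof of Theorem D.* Let $G$ be a PR group over $R$. Write $R$ as a quotient of $k[x_r:r\in R]$, and put $P=k[x_r^{1/p^\infty}:r\in R]$. Then $R'=R\otimes_{k[x_r]}P$ is faithfully flat over $R$, and $R'=P/J$ for an ideal $J$.

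Let $\varphi$ be the Frobenius automorphism of $P$. Put $P_m=P/\varphi^m(J)$ and $\hat P=\varprojlim P_m$. The isomorphisms $\varphi:P_m\to P_{m+1}$ show that $\hat P$ is perfect. The kernel of $P_{m+1}\to P_m$ is killed by Frobenius. By Lemma 2.1(ii), $G_{R'}$ lifts to a compatible system of PR groups $G_m$ over $P_m$.

The transition maps are surjective with nil kernels. Hence finite projective $\hat P$-modules are equivalent to compatible systems of finite projective $P_m$-modules (lift idempotents; see [St, Tag 0D4B]). Apply this to the Hopf algebras of the $G_m[p^n]$. We obtain finite locally free group schemes $\hat G[p^n]$ over $\hat P$, with their transition maps and $O$-action.

The kernel of $\hat P\to P_0$ lies in the Jacobson radical, and exactness of a complex $0\to A\to B\to C\to 0$ of finite locally free group schemes can be checked at closed points. So the $\hat G[p^n]$ form a $p$-divisible group $\hat G$. The filtrations are compatible systems of split injections, so they give a Pappas–Rapoport filtration of $\omega_{\hat G}$. By construction $\hat G_{R'}\simeq G_{R'}$. ∎

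**Corollary 2.2.** *Suppose that to each PR group $G$ of signature $d$ are attached a vector bundle and a section $s(G)$ of it, compatibly with isomorphisms and base change. If $s(G)=0$ for all $G$ over algebraically closed fields, then $s(G)=0$ for all $G$.*

*Proof.* Perfect rings are reduced, so $s$ vanishes over them. Now apply Theorem D and faithful flatness. ∎

## 3. The zip of a PR group and its dual

For $a=(i,j)$ we define maps
$$V_a:N_a\to N_{a-1}^{(p_a)},\qquad F_a:N_{a-1}^{(p_a)}\to N_a ,$$
where the superscript $(1)$ means no twist.

* If $j\ge2$, then $V_a$ is induced by multiplication by $\pi$, and $F_a$ by the inclusion $\pi^{-1}\omega_i^{j-2}\subset\pi^{-1}\omega_i^{j-1}$.
* If $j=1$, then $N_a=E_i[\pi]$. We let $V_a(\pi^{e-1}x)$ be the class of $Vx$, and we let $F_a$ be induced by $F$.

In the second case, $V_a$ is well defined because $V(\pi E_i)\subset(\omega_{i-1}^{e-1})^{(p)}$. The map $F_a$ is well defined and lands in $E_i[\pi]$ because $F$ kills $(\omega_{i-1}^{e-1})^{(p)}$. We call $(N_a,V_a,F_a)_{a\in I}$ the *zip* of $G$.

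**Proposition 3.1.** *Over any base, $\operatorname{im}V_a=\ker F_a=C_{a-1}^{(p_a)}$ and $\ker V_a=\operatorname{im}F_a$.*

*Proof.* For $j\ge2$ this is immediate: the first two sheaves are $\omega_i^{j-1}/\omega_i^{j-2}$, and the last two are $\pi^{-1}\omega_i^{j-2}/\omega_i^{j-1}$.

Let $j=1$. The first equalities follow from (D1). Also by (D1), $F$ embeds $(E_{i-1}/\omega_{i-1})^{(p)}$ as a subbundle of $E_i$. So $\operatorname{im}F_a$ and $\ker V_a$ are subbundles of $N_a$ of the same rank $h-d_{a-1}$. It suffices to show that $V_aF_a=0$.

By Corollary 2.2 we may work over an algebraically closed field. Let $M$ be the Dieudonné module, and let $M_i^j\subset M_i$ be the preimage of $\omega_i^j$. An element of $N_{a-1}$ is represented by some $y$ with $\pi y\in M_{i-1}^{e-1}\subset VM_i$. Write $\pi y=Vz$. Then $\pi Fy=pz$, so $Fy=\pi^{e-1}uz$. Thus $V_aF_ay$ is the class of $V(uz)=u\pi y\in M_{i-1}^{e-1}$, which is zero. ∎

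We now describe the dual filtration, omitting the index $i$. Primes refer to $G^D$. Put $T^j=(\pi^{e-j})^{-1}\omega^j$. Then
$$E=T^0\supset T^1\supset\dots\supset T^e=\omega,\qquad\pi T^{j-1}\subset T^j,$$
and $T^{j-1}/T^j$ has rank $h-d_{i,j}$. So $\omega'^j=(T^j)^\perp$ is a Pappas–Rapoport filtration for $G^D$ of signature $h-d$. For constant signature it is the filtration of [B1].

**Proposition 3.2.** *There are canonical isomorphisms $N'_a\simeq N_a^\vee$ under which $C_a'=C_a^\perp$, $F'_a=V_a^\vee$ and $V'_a=F_a^\vee$.*

*Proof.* Define a pairing on $E[\pi^j]\times E'[\pi^j]$ by
$$\langle\pi^{e-j}x,\,x'\rangle_j=\langle x,x'\rangle .$$
It is perfect, since $E[\pi^j]\simeq E/\pi^jE$ and $E'[\pi^j]=(\pi^jE)^\perp$. It is symmetric in the roles of $E$ and $E'$, since $\langle \pi^{e-j}x,\pi^{e-j}x'\rangle_j=\langle\pi^{e-j}x,x'\rangle$.

The annihilator of a subbundle $Z\subset E[\pi^j]$ is $((\pi^{e-j})^{-1}Z)^\perp$. Hence the annihilators of
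$$\pi^{-1}\omega^{j-1},\quad\omega^j,\quad\omega^{j-1}\qquad\text{are}\qquad\omega'^{j-1},\quad\omega'^j,\quad\pi^{-1}\omega'^{j-1}.$$
For the last one, note that $(\pi^{e-j})^{-1}\omega^{j-1}$ lies in $E[\pi^{e-1}]=\pi E$, and therefore equals $\pi T^{j-1}$. We obtain a perfect pairing on $N_a\times N'_a$ with $C_a'=C_a^\perp$.

Let $x=\pi^{e-j}x_0$ represent a section of $N_a$, and let $y'$ represent a section of $(N'_{a-1})^{(p_a)}$. If $j\ge2$, then
$$\langle V_ax,y'\rangle_{j-1}=\langle x_0,y'\rangle=\langle x,F'_ay'\rangle_j .$$
If $j=1$, then
$$\langle V_ax,y'\rangle_e=\langle Vx_0,y'\rangle=\langle x_0,F'y'\rangle=\langle x,F_a'y'\rangle_1 .$$
So $F'_a=V_a^\vee$. The identity $V_a'=F_a^\vee$ follows by symmetry. ∎

## 4. The primitive invariants

Consider maps $V:N\to N^-$ and $F:N^-\to N$ between vector bundles of rank $h$. Assume that $\operatorname{im}V=\ker F$ is a subbundle of rank $c$, and that $\ker V=\operatorname{im}F$. Locally there are bases $(n_s)$ of $N$ and $(m_s)$ of $N^-$ with
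$$Vn_s=m_s,\ Fm_s=0\quad(s\le c),\qquad Vn_s=0,\ Fm_s=n_s\quad(s>c).$$
Write $[c]=\{1,\dots,c\}$, and let $n_J,m_J$ be the exterior monomials indexed by $J\subset[h]$. Define $\Phi^r:\bigwedge^rN\to\bigwedge^rN^-$ by
$$\Phi^r(n_J)=\begin{cases}m_J&\text{if }J\subset[c]\text{ or }J\supset[c],\\0&\text{otherwise.}\end{cases}\tag{4.1}$$

This does not depend on the bases. Indeed, for $r\le c$ it is $\bigwedge^rV$. For $r\ge c$ it satisfies
$$\Phi^r(x_1\wedge\dots\wedge x_c\wedge Fy_1\wedge\dots\wedge Fy_{r-c})=Vx_1\wedge\dots\wedge Vx_c\wedge y_1\wedge\dots\wedge y_{r-c},$$
and the arguments on the left span $\bigwedge^rN$.

The map $\theta=\Phi^h:\det N\to\det N^-$ is an isomorphism. Checking on monomials gives, for $r\ge c$,
$$\Phi^r(\xi)\wedge\eta=\theta\bigl(\xi\wedge(\textstyle\bigwedge^{h-r}F)\eta\bigr)\qquad(\xi\in\bigwedge^rN,\ \eta\in\bigwedge^{h-r}N^-).\tag{4.2}$$

Let $*:\bigwedge^rN\simeq\bigwedge^{h-r}N^\vee\otimes\det N$ be given by $(*\xi)(\eta)=\xi\wedge\eta$. For a subbundle $C$ of rank $r$, it maps $\det C$ onto $\det C^\perp\otimes\det N$. Let $\Phi'$ denote the maps attached to the dual pair $V'=F^\vee$, $F'=V^\vee$.

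**Lemma 4.1.** $*\circ\Phi^r=(\Phi'^{\,h-r}\otimes\theta)\circ*$.

*Proof.* In the dual bases, $\Phi'$ is given by (4.1) with $[c]$ replaced by its complement. Two subsets of $[h]$ are comparable under inclusion if and only if their complements are. Finally, $*n_J=\pm n^\vee_{[h]\setminus J}\otimes n_{[h]}$ and $*m_J=\pm m^\vee_{[h]\setminus J}\otimes m_{[h]}$, with the same sign. ∎

By Proposition 3.1, this construction applies to $(V_a,F_a)$ with $c=d_{a-1}$. It gives maps $\Phi_a^r$ and isomorphisms $\theta_a$. Put $\delta_a=\det N_a$. Using Proposition 3.2, we have canonical isomorphisms
$$\theta_a:\delta_a\simeq\delta_{a-1}^{p_a},\qquad *:L_a(G)\simeq L_a(G^D)\otimes\delta_a.\tag{4.3}$$
Thus every $\delta_a$ is a power of $\delta=\delta_{(0,1)}$, and $\delta^{q-1}$ is trivial. Also, $L_a$ is trivial if $d_a=0$, and equals $\delta_a$ if $d_a=h$. This justifies the claim about weights in §1.3.

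Now fix $a\in I^\circ$. Put $r=d_a$, $\ell=\ell(a)$, and
$$N(t)=N_{a-t}^{(q_{a,t})}\qquad(0\le t\le\ell).$$
Let $V(t):N(t-1)\to N(t)$, $F(t)$ and $\Phi(t)$ be the corresponding Frobenius twists of $V_{a-t+1}$, $F_{a-t+1}$ and $\Phi^r_{a-t+1}$. The map $V(t)$ has rank $d_{a-t}$. In particular, $\Phi(\ell)=\bigwedge^rV(\ell)$ has image $L_{a^\flat}^{q_{a,\ell}}$.

**Definition 4.2.** The *primitive Hasse invariant* is
$$\mathfrak h_a(G)=\Phi(\ell)\circ\dots\circ\Phi(1)\big|_{L_a}:\ L_a\longrightarrow L_{a^\flat}^{q_{a,\ell}},$$
viewed as a section of $L^{w_a}$.

*Proof of Theorem A(2).* Composing twists of the $\theta_b$ gives an isomorphism $\Theta:\delta_a\simeq\delta_{a^\flat}^{q_{a,\ell}}$. Together with (4.3), it yields
$$L^{w_a}(G)\simeq L^{w_a}(G^D)\otimes\mathcal Hom(\delta_a,\delta_{a^\flat}^{q_{a,\ell}})\simeq L^{w_a}(G^D).$$
By Proposition 3.2 and $\ell$ applications of Lemma 4.1,
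$$*\circ\mathfrak h_a(G)=(\mathfrak h_a(G^D)\otimes\Theta)\circ* .$$
This is the required equality. ∎

## 5. The Hasse maps

Keep the notation of Definition 4.2, and put $\mathcal N=N(0)\oplus\dots\oplus N(\ell-1)$. Define subbundles $\Gamma_0,\dots,\Gamma_\ell$ of $\mathcal N$ as follows.

* $\Gamma_0=C_a\subset N(0)$.
* For $0<t<\ell$, the subbundle $\Gamma_t\subset N(t-1)\oplus N(t)$ is the graph of $V(t)$ if $d_{a-t}>r$, and the graph of $F(t)$ if $d_{a-t}<r$.
* $\Gamma_\ell=\ker V(\ell)\subset N(\ell-1)$.

Each summand $N(t)$ of $\mathcal N$ occurs in the ambient bundles of exactly $\Gamma_t$ and $\Gamma_{t+1}$. Therefore
$$A=\bigoplus_{t\text{ even}}\Gamma_t,\qquad B=\bigoplus_{t\text{ odd}}\Gamma_t$$
are subbundles of $\mathcal N$. Their ranks add up to $r+(\ell-1)h+(h-r)=\operatorname{rk}\mathcal N$.

**Definition 5.1.** The *Hasse map* $H_a(G)$ is the natural map $A\to\mathcal N/B$.

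*Proof of Theorem A(1).* If $\ell=1$, then $H_a$ is the map
$$C_a\to N_a/\ker V_a\simeq C_{a-1}^{(p_a)}$$
induced by $V_a$, and $\mathfrak h_a$ is its determinant. This map is multiplication by $\pi$ if $j\geq2$, and division by $\pi^{e-1}$ followed by $V$ if $j=1$. These are the definitions in [B1].

In general, work locally. Choose generators $\gamma_t$ of $\det\Gamma_t$ and $\mu_t$ of $\det N(t)$. Up to a unit, $\det H_a$ is $\gamma_0\wedge\dots\wedge\gamma_\ell\in\det\mathcal N$.

*Claim.* Let $0<t<\ell$ and $\xi\in\bigwedge^rN(t-1)$. The component of $\xi\wedge\gamma_t$ of degree $h$ in $N(t-1)$ is $\mu_{t-1}\wedge\Phi(t)\xi$, up to a unit independent of $\xi$.

Suppose first that $\Gamma_t$ is the graph of $V=V(t)$. Since $(x+Vx)\wedge\gamma_t=0$ for all $x$, we have
$$\xi\wedge\gamma_t=(-1)^r(\textstyle\bigwedge^rV)\xi\wedge\gamma_t .$$
The component of $\gamma_t$ in $\det N(t-1)$ is a generator, and $\Phi(t)=\bigwedge^rV$. The claim follows in this case.

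Suppose next that $\Gamma_t$ is the graph of $F=F(t)$. Normalize $\gamma_t$ so that its component in $\det N(t)$ is $\mu_t$. For $\eta\in\bigwedge^{h-r}N(t)$, the same reasoning gives
$$\xi\wedge\gamma_t\wedge\eta=\pm\,\xi\wedge(\textstyle\bigwedge^{h-r}F)\eta\wedge\mu_t,$$
with a sign depending only on $h$ and $r$. By (4.2), the right side is a fixed unit times $\mu_{t-1}\wedge\Phi(t)\xi\wedge\eta$. As $\eta$ is arbitrary, the claim follows.

The factors $\gamma_{t+1},\dots,\gamma_\ell$ do not involve $N(t-1)$. So we may apply the claim successively for $t=1,\dots,\ell-1$. Up to a unit, $\gamma_0\wedge\dots\wedge\gamma_\ell$ becomes
$$\mu_0\wedge\dots\wedge\mu_{\ell-2}\wedge\xi\wedge\gamma_\ell,\qquad\xi=\Phi(\ell-1)\cdots\Phi(1)\gamma_0 .$$
Finally, $V(\ell)$ identifies $N(\ell-1)/\Gamma_\ell$ with $C_{a^\flat}^{(q_{a,\ell})}$. Hence, in local trivializations, $\xi\wedge\gamma_\ell$ is a unit times $\Phi(\ell)\xi=\mathfrak h_a(\gamma_0)$. ∎

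*Proof of Theorem A(3).* Identify $\mathcal N'$ with $\mathcal N^\vee$ using the pairings of Proposition 3.2, multiplied by $(-1)^t$ on $N(t)$. We claim that each $\Gamma_t'$ is the annihilator of $\Gamma_t$ in the dual of its ambient bundle.

For $t=0$ this is $C_a'=C_a^\perp$. For $t=\ell$ it is $\ker F^\vee=(\operatorname{im}F)^\perp=(\ker V)^\perp$. For $0<t<\ell$, duality reverses the inequality between $d_{a-t}$ and $r$. Because of the alternating signs, the annihilator of the graph of $V$ is the graph of $V^\vee=F'$, and the annihilator of the graph of $F$ is the graph of $F^\vee=V'$. This proves the claim.

Thus $A'=A^\perp$ and $B'=B^\perp$. The transpose of $H_a(G^D):A^\perp\to\mathcal N^\vee/B^\perp$ is the natural map $B\to\mathcal N/A$. Consider the projections
$$[A\to\mathcal N/B]\longleftarrow[A\oplus B\xrightarrow{\ +\ }\mathcal N]\longrightarrow[B\to\mathcal N/A].$$
They are surjective, with acyclic kernels $[B=B]$ and $[A=A]$, so they are quasi-isomorphisms. In particular, $H_a(G)$ and the transpose of $H_a(G^D)$ have isomorphic cokernels. A square matrix and its transpose have the same minors, which gives the statement on Fitting ideals. ∎

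## 6. Classification of Hasse invariants

### 6.1. Chains of lattices

Let $R$ be a perfect $k$-algebra, and put $W_i=W(R)\otimes_{W(\mathbb F_q),\sigma^i}O$. Frobenius gives $O$-linear ring isomorphisms $\sigma:W_{i-1}\to W_i$. For $a=(i,j)$, let $\sigma_a$ be $\sigma$ if $j=1$ and the identity otherwise.

A *chain* consists of free $W_i$-modules $\Lambda_a$ of rank $h$ and injective $\sigma_a^{-1}$-linear maps $v_a:\Lambda_a\to\Lambda_{a-1}$. We require that $v_a\Lambda_a\supset\pi\Lambda_{a-1}$, and that $v_a\Lambda_a/\pi\Lambda_{a-1}$ be a direct summand of rank $d_{a-1}$ in $\Lambda_{a-1}/\pi\Lambda_{a-1}$.

A chain defines a PR group. Identify the spaces $\Lambda_{i,j}[1/p]$, for $1\le j\le e$, by means of the maps $\pi^{-1}v_{i,j}$ with $j\geq2$. Then $\Lambda_{i,j-1}\subset\Lambda_{i,j}\subset\pi^{-1}\Lambda_{i,j-1}$. Put
$$M_i=\pi^{1-e}\Lambda_{i,1},\qquad V|_{M_i}=\pi^{e-1}v_{i,1},\qquad M_i^{j-1}=\pi\Lambda_{i,j},\qquad M_i^e=VM_{i+1}.$$
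Then $pM_i=M_i^0\subset\dots\subset M_i^e\subset M_i$, with $R$-projective successive quotients, and $\pi M_i^j\subset M_i^{j-1}$. With $F=pV^{-1}$, (D3) gives a PR group of signature $d$.

Over a perfect field, these formulas can be read backwards. So in that case PR groups and chains are anti-equivalent.

In this description $N_a=\Lambda_a/\pi\Lambda_a$, and $V_a$ is induced by $v_a$. The map $F_a$ is induced by $\pi v_a^{-1}$ if $j\ge2$, and by $u\pi v_a^{-1}$ if $j=1$.

Given matrices $g_a\in\mathrm{GL}_h(W_i)$, let $G(g)$ be the PR group of the chain
$$\Lambda_a=W_i^h,\qquad v_a=\Delta_{a-1}\,\sigma_a^{-1}g_a,\qquad\Delta_b=\operatorname{diag}(\underbrace{1,\dots,1}_{d_b},\pi,\dots,\pi).$$
Over a perfect field every chain has this form: choose a basis of each $\Lambda_{a-1}$ adapted to $v_a\Lambda_a$. If $(x_s)$ is the standard basis, then $C_a$ is spanned by $x_1,\dots,x_{d_a}$.

For $J\subset[h]$ of size $r$, we have $|J\setminus[c]|\ge\max(0,r-c)$, with equality exactly when $J\subset[c]$ or $J\supset[c]$. Hence
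$$\phi_a^r=\pi^{-\max(0,\,r-d_{a-1})}\textstyle\bigwedge^rv_a$$
maps $\bigwedge^r\Lambda_a$ into $\bigwedge^r\Lambda_{a-1}$. By (4.1), its reduction modulo $\pi$ is $\Phi_a^r$, viewed as a semilinear map, up to a power of the unit $u$.

Let $X=G(1)$, over $k$. For $a\in I^\circ$, let $X_a=G(g)$, where $g_a$ exchanges $x_{d_a}$ and $x_{d_a+1}$, and all other $g_b$ are $1$.

**Lemma 6.1.** *All $\mathfrak h_b(X)$ are nonzero. Moreover, $\mathfrak h_b(X_a)=0$ if and only if $b=a$.*

*Proof.* For $X$, each $\phi_b^s$ sends $x_{[s]}$ to $x_{[s]}$. For $X_a$, the same holds up to sign unless $(b,s)=(a,d_a)$. By minimality of $\ell$, the map $\Phi_a^{d_a}$ occurs only in the definition of $\mathfrak h_a$, and only as the first map. This proves all the nonvanishing statements.

Put $r=d_a$ and $J=[r-1]\cup\{r+1\}$. The matrix $g_a$ sends $x_{[r]}$ to $x_J$. All the remaining factors of $\mathfrak h_a$ are diagonal in the monomial basis. The last one is $\bigwedge^r\Delta_{a^\flat}$ modulo $\pi$, which kills $x_J$. ∎

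The next lemma is the uniqueness of the $\mu$-ordinary group, expressed through the $\mathfrak h_a$. For ordered signatures, compare [BH1].

**Lemma 6.2.** *Let $G$ be a PR group over an algebraically closed field $\kappa\supset k$. If $\mathfrak h_a(G)\ne0$ for all $a\in I^\circ$, then $G\simeq X_\kappa$.*

*Proof.* Fix $a\in I^\circ$ and put $r=d_a$. For $b\in I$, let $U_b$ and $\Psi_b$ be the composites of the maps $v$ and $\phi^r$, respectively, once around the cycle starting at $b$. They are $\sigma^{-f}$-linear endomorphisms, and $\Psi_b$ is $\bigwedge^rU_b$ divided by a power of $\pi$.

Modulo $\pi$, the image of $\Psi_a$ lies in the line $L_a$. Its restriction to $L_a$ is, up to a unit, the composite of the $\mathfrak h_b$ with $d_b=r$, which is nonzero. So the high powers of $\Psi_a$ modulo $\pi$ have rank one. The same holds for every $\Psi_b$, since these composites are cyclic permutations of each other.

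By Fitting's lemma, $\bigwedge^r\Lambda_b=Y_b\oplus Y_b'$, where $Y_b$ has rank one, and $\Psi_b$ is bijective on $Y_b$ and topologically nilpotent on $Y'_b$. Each $\phi_b^r$ maps $Y_b$ into $Y_{b-1}$. These maps are bijective, because their composite is.

Now apply the Dieudonné–Manin slope decomposition to $(\Lambda_b[1/p],U_b)$. The least slope of its $r$-th exterior power has multiplicity one. Hence
$$\Lambda_b[1/p]=P_b\oplus Q_b,$$
where $\dim P_b=r$ and all slopes of $P_b$ are less than all slopes of $Q_b$. The maps $v_b$ respect these decompositions. Let $\mathrm{pr}$ be the projection onto $P_b$. Then $\bigwedge^r\mathrm{pr}$ is the projection onto $Y_b[1/p]$ along $Y'_b[1/p]$. Therefore
$$\textstyle\bigwedge^r(\mathrm{pr}\,\Lambda_b)=Y_b=\bigwedge^r(\Lambda_b\cap P_b).$$
The lattices $\Lambda_b\cap P_b\subset\mathrm{pr}\,\Lambda_b$ are thus equal, so $\mathrm{pr}$ preserves $\Lambda_b$. Moreover, the determinant of $v_b:\Lambda_b\cap P_b\to\Lambda_{b-1}\cap P_{b-1}$ has $\pi$-adic valuation $\max(0,r-d_{b-1})$. Both conclusions also hold trivially for $r=0$ and $r=h$.

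Let $0=r_0<\dots<r_m=h$ be the elements of $\{0,h\}\cup\{d_a:a\in I\}$. The corresponding projections commute, so they split the chain as $\Lambda_b=\bigoplus_{t=1}^m\Lambda_b^t$, with $\Lambda_b^t$ of rank $r_t-r_{t-1}$.

On $\Lambda_b^t$, the determinant of $v_b$ has valuation $0$ if $d_{b-1}\ge r_t$, and valuation $r_t-r_{t-1}$ otherwise. We also have
$$\pi\Lambda_{b-1}^t\subset v_b\Lambda_b^t\subset\Lambda_{b-1}^t.$$
So $v_b$ in the first case, and $\pi^{-1}v_b$ in the second, is a bijection $\Lambda_b^t\to\Lambda_{b-1}^t$.

The composite of these bijections around the cycle is a $\sigma^{-f}$-linear automorphism. By Lang's theorem and successive approximation, it has a basis of fixed vectors. Transporting this basis around the cycle, for each $t$, gives bases in which all $g_b=1$. ∎

**Lemma 6.3.** *A Hasse invariant $s$ with $s(X)=0$ is zero. Hence the Hasse invariants of a given weight form a $k$-vector space of dimension at most one.*

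*Proof.* By Corollary 2.2, it suffices to show that $s(G(g))=0$ for $g$ over an algebraically closed field $\kappa$. Let $\bar g_a$ be the reduction of $g_a$ modulo $\pi$, and put
$$R=\kappa[z^{1/p^\infty}]\Bigl[\textstyle\prod_a\det\bigl((1-z)\bar g_a+z\bigr)^{-1}\Bigr],\qquad\tilde g_a=(1-[z])g_a+[z],$$
where $[z]$ is the Teichmüller lift. Then $\tilde G=G(\tilde g)$ is a PR group over the perfect domain $R$. Its fibre at $z=0$ is $G(g)$, and its fibre at $z=1$ is $X_\kappa$.

By Lemma 6.1, no $\mathfrak h_a(\tilde G)$ is zero. By Lemma 6.2, the geometric generic fibre of $\tilde G$ is isomorphic to a base change of $X$. So $s(\tilde G)$ vanishes at the generic point, hence everywhere, and in particular at $z=0$. ∎

### 6.2. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* The monomials in the $\mathfrak h_a$ are nonzero by Lemma 6.1. Conversely, let $s\ne0$ have weight $(\lambda,\nu)$. By Lemma 6.3, $s(X)\ne0$. So every automorphism of $X$ acts trivially on the line $(L^\lambda\otimes\delta^\nu)(X)$.

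For $t_1,\dots,t_h\in O^\times$, the matrix $\operatorname{diag}(t_1,\dots,t_h)$ is an automorphism of the chain of $X$. Let $\tau_r\in\mathbb F_q^\times$ be the residue of $t_1\cdots t_r$. The elements $\tau_1,\dots,\tau_h$ can be chosen independently. This automorphism acts on $\delta$ by $\tau_h$. It acts on $L_a$ by $\tau_{d_a}^{p^{i(a)}}$, where $i(a)$ is the first coordinate of $a$.

It follows that $\nu=0$ and that, with $I_r=\{a:d_a=r\}$,
$$\sum_{a\in I_r}\lambda_a\,p^{i(a)}\equiv0\pmod{q-1}\qquad(0<r<h).\tag{6.1}$$

If $I_r\neq\emptyset$, this congruence defines a sublattice of index $q-1$ in $\mathbb Z^{I_r}$. It contains the $w_a$ for $a\in I_r$, as one sees by taking $s=\mathfrak h_a$. The map $a\mapsto a^\flat$ permutes $I_r$ cyclically, and $\prod_{a\in I_r}q_{a,\ell(a)}=q$. So the matrix of these $w_a$ has determinant $\pm(q-1)$, and they form a basis of the sublattice.

Thus the $w_a$, $a\in I^\circ$, are linearly independent, and $\lambda=\sum m_aw_a$ with $m_a\in\mathbb Z$. By Lemmas 6.1 and 6.3, there is $c\in k^\times$ with
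$$s\prod_{m_a<0}\mathfrak h_a^{-m_a}=c\prod_{m_a>0}\mathfrak h_a^{m_a}.$$
If some $m_a$ were negative, the left side would vanish on $X_a$ and the right side would not, by Lemma 6.1. Hence all $m_a\ge0$, and $s=c\prod\mathfrak h_a^{m_a}$. Distinct monomials have distinct weights, so the ring of Hasse invariants is the polynomial ring on the $\mathfrak h_a$. ∎

*Proof of Corollary C.* Write $s=c\prod\mathfrak h_a^{m_a}$. Let $s^D$ be the same monomial for the signature $h-d$, and apply Theorem A(2).

By the properties recalled in §1.2, $\mathrm{Ha}_a$ is a nonzero Hasse invariant of weight $((q-1)\varepsilon_a,0)$. Its factorization follows from Theorem B and the telescoping identity
$$\sum_{0\le t<ef,\ d_{a-t}=d_a}q_{a,t}\,w_{a-t}=(q-1)\varepsilon_a.\qquad∎$$

## 7. Two limits of Theorem A

In both examples $e=2$, $f=1$, and $k$ is algebraically closed.

**Example 7.1. Part (2) fails for truncated Barsotti–Tate groups of level one, even when $E$ is free.** Let $E$ be free over $k[\pi]/(\pi^2)$ with basis $x_1,x_2$. Define semilinear maps commuting with $\pi$ by
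$$Vx_1=\pi x_1,\quad Vx_2=\pi x_2,\qquad Fx_1=\pi x_2,\quad Fx_2=\pi x_1 .$$
The kernels and images of $F$ and $V$ all equal $\pi E$. So $E$ is the Dieudonné module of a truncated Barsotti–Tate group $G$ of level one with $O$-action. Take $\omega^1=k\pi x_1\subset\omega=\pi E$.

The definitions of $hasse(G)$ and $hasse(G^D)$ still make sense. The first is the map $\omega^1\to\omega/\omega^1$ sending $\pi x_1$ to the class of $Vx_1$, so it is zero. The second is transpose to $F:\pi^{-1}\omega^1/\omega\to E[\pi]/\omega^1$. This sends $x_1$ to $\pi x_2$, so it is nonzero.

In particular, Proposition 3.1 is not a formal consequence of (D1).

**Example 7.2. Part (3) fails for the partial Hasse maps $Ha^{[j]}$ of [B1].** Take $h=3$ and $d=(2,2)$. Consider the chain in which both maps $v_a$ are given by
$$x_1\mapsto x_2,\qquad x_2\mapsto x_3,\qquad x_3\mapsto\pi x_1.$$
Then $C_a=\langle x_2,x_3\rangle$. The partial Hasse map $V_{a-1}V_a$ is zero on $C_a$, so its cokernel has dimension two. For $G^D$, the partial Hasse map is a map between lines, so the cokernel of its transpose has dimension at most one.
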